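# Deterministic Model of Coarsening in Arbitrary Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a cyclic three-phase model in $d$ dimensions whose interfaces advance at unit speed and annihilate where they meet. The initial interfaces are isotropic Poisson hyperplanes, so $d=1$ is the soluble model of Frachebourg and Krapivsky. We prove that the fraction of space crossed by exactly $n$ interfaces is asymptotic to $c_nt^{-d}$ in every dimension. The connected autocorrelation function, multiplied by $t^d$, also converges, and its limit is positive for every sufficiently large waiting time. The autocorrelation exponent is therefore $\lambda=d$. We also obtain the scaling form of the general two-point correlation function, explicitly so in one dimension.

## I. INTRODUCTION AND THE MODEL

This paper concerns ordering among cyclically competing phases separated by ballistic interfaces. On the line this is two-velocity ballistic annihilation [2], which also describes deterministic surface growth [3,4] and the three-color cyclic cellular automaton [5,6]. Frachebourg and Krapivsky [1] computed the probability $P_n(t)$ that a point changes color exactly $n$ times, and deduced that the autocorrelation function obeys $A(t)-1/3\simeq-2/(9\pi t)$.

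They left two problems open. One is to find an extension to $d\ge2$ that coarsens, which the randomly colored lattice model does not. The other is to find the scaling form of the two-point correlation function. We treat both. The closest later work we know is that of Gravner, Lyu and Sivakoff [7]. They wrote the number of color changes of the automaton on any graph as a maximum over paths, and showed that a finite graph synchronizes exactly when its coloring has no vortices. We borrow this viewpoint. We know of no earlier determination of the decay of $P_n$ or $A$ for such a model in $d\ge2$.

Take a Poisson process of oriented hyperplanes $x\cdot u=p$ with intensity $\gamma\,du\,dp$. Here $du$ is the uniform probability on the unit sphere, and $\gamma$ is chosen so that a unit segment is cut once on average. Define the height

$$h(x)=\sum_{(u,p)}\big(\mathbf 1\{x\cdot u\ge p\}-\mathbf 1\{0\ge p\}\big).\tag{1}$$

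We call a hyperplane upward if $p>0$ and downward if $p<0$. With $B_t(x)$ the closed ball of radius $t$ about $x$, the dynamics is

$$h(x,t)=\max_{B_t(x)}h .\tag{2}$$

The color is $h(x,t)$ modulo $q$, where $q\ge3$ and $q=3$ is the case of main interest. Each color thus invades its predecessor at unit normal speed, and opposing fronts annihilate on contact. The initial state has no vortices, and on every line it is the initial state of Ref. [1].

Write $B_t=B_t(0)$ and $M_t=h(0,t)$. Almost surely the growing ball meets the cells of the tessellation one at a time, each adjacent to an earlier one. So $D=M_t-M_s$ counts the color changes at the origin between a waiting time $s\ge0$ and time $t$. Put

$$P_n(t,s)=\mathbb P(D=n),\qquad A_\alpha(t,s)=\mathbb P(D\equiv\alpha \bmod q)-1/q .$$

For $s=0$ these are the quantities of Ref. [1]. We prove that for every $d\ge2$ and every fixed $s\ge0$,

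$$t^dP_n(t,s)\to c_n(s)\in(0,\infty),\tag{3}$$

$$t^dA_\alpha(t,s)\to a_\alpha(s)\in\mathbb R,\tag{4}$$

as $t\to\infty$. Moreover, with a constant $\kappa>0$ depending only on $d$,

$$a_0(s)\simeq(1-1/q)\,\kappa\,|B_s|\qquad(s\to\infty).\tag{5}$$

We use the following known facts. Let $h_r$ be the part of the sum (1) with $|p|\le r$. The remainder $h^r=h-h_r$ is independent of $h_r$ and vanishes on $B_r$. Let $\|\cdot\|$ be the supremum norm on $\mathbb R^d$.

* The sets of hyperplanes separating a point from the origin form a Vapnik–Chervonenkis class, and the orientations are fair signs. The maximal inequality for such classes [8] gives
$$\mathbb E\|h_r\|^k\le C_kr^{k/2}\qquad(r\ge1,\ k\ge1).\tag{6}$$
The same holds for the sum over a shell $r/2<|p|\le r$.
* By Donsker's theorem for such classes [8], $t^{-1/2}h(t\,\cdot)$ converges in law, uniformly on compact sets, to Lévy's Brownian field $W$ [9]. This is the continuous centered Gaussian field with $W(0)=0$ and $\mathbb E(W(x)-W(y))^2=|x-y|$. It almost surely has a unique maximizer on a given ball [10].
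* If $\Delta$ is a unit ball with the origin on its boundary, then $\mathbb P(\max_\Delta W<a)=a^{2d-1+o(1)}$ as $a\to0$ [11].
* Two events that are preserved by adding downward and deleting upward hyperplanes are positively correlated (Harris inequality [12]).

The letters $c,C$ denote positive constants that may change from line to line. Section II proves (3), and section III proves (4) and (5). Section IV treats the two-point function, and section V lists what remains open.

## II. GENERALIZED FIRST-PASSAGE PROBABILITIES

The order $t^{-d}$ will come from translation invariance, an idea used by Molchan for Gaussian fields [13]. The existence of the limit will come from loss of memory between length scales.

*Density of peaks.* Order points by height, breaking ties lexicographically. Call the top point of a compact set its summit, and let $Y_t$ be the summit of $B_t$. Call $y$ a $t$-peak if it is the summit of $B_t(y)$. The $t$-peaks form a stationary point process with a nonincreasing density $\rho(t)$. They are more than $t$ apart, so $\rho(t)\le Ct^{-d}$.

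Let $S\subset B_r$ with $r<t$. A $(t+r)$-peak in $S$ must be $Y_t$, and if $Y_t\in S$ then $Y_t$ is a $(t-r)$-peak. Hence

$$\rho(t+r)|S|\le\mathbb P(Y_t\in S)\le\rho(t-r)|S|.\tag{7}$$

Now $Y_t/t$ converges in law to the maximizer $Y$ of $W$ on $B_1$, and $|Y|<1$ almost surely. To see the latter, cover the sphere by $O(\delta^{1-d})$ caps of radius $\delta$. With probability tending to one, $W$ varies by less than $a=\sqrt\delta\,\ln(1/\delta)$ on each cap. The probability that some cap center has height within $a$ of the maximum is at most $\delta^{1-d}a^{2d-1+o(1)}\to0$.

Take $S=B_{\epsilon t}$ in (7), with $\epsilon<1$ a continuity point of the law of $|Y|$. All limit points of $t^d\rho(t)$ then lie between the two numbers $(1\pm\epsilon)^d\,\mathbb P(|Y|\le\epsilon)/|B_\epsilon|$. Some $\epsilon$ makes these positive, and $\epsilon\to0$ makes their ratio tend to one. Therefore

$$t^d\rho(t)\to\kappa=\lim_{\epsilon\to0}\frac{\mathbb P(|Y|\le\epsilon)}{|B_\epsilon|}\in(0,\infty),\tag{8}$$

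$$c(r/t)^d\le\mathbb P(Y_t\in B_r)\le C(r/t)^d\qquad(1\le r\le t).\tag{9}$$

*Lowering the far field.* A batch of strength $\theta$ at scale $r$ is an independent Poisson family of downward hyperplanes with $r/2<|p|\le r$ and intensity $\theta r^{-1/2}\gamma\,du\,dp$. Its contribution $g$ to the height is nonpositive. With probability tending to one as $r\to\infty$,

$$\|g\|\le C\theta\sqrt r,\qquad g\le-c\,\theta\sqrt r\ \text{ outside }B_r.\tag{10}$$

Indeed, there are finitely many caps such that each $x\notin B_r$ is separated from the origin by all hyperplanes with $u$ in one of them and $-2r/3<p<-r/2$. The law of large numbers applies to each cap.

The likelihood ratio produced by adding a batch has second moment $e^{\gamma\theta^2/2}$. By the Cauchy–Schwarz inequality, every event satisfies

$$\mathbb P(E\text{ holds after adding the batch})\le e^{\gamma\theta^2/4}\,\mathbb P(E)^{1/2}.\tag{11}$$

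*Bounds of the right order.* Let $M_t^r=\max_{B_t}h^r$. By (6), $\|h_r\|\le C_0\sqrt r$ with probability at least $1/2$. Fix $K$. By (10) and (11), for $r\ge r_K\ge1$ the event that $h_r<-K\sqrt r$ outside $B_r$ has probability at least $c_K>0$. If in addition $M_t^r\le K\sqrt r$, then $Y_t\in B_r$. So (9) gives

$$\mathbb P(M_t^r\le K\sqrt r)\le C_K(r/t)^d\qquad(r\ge r_K).$$

To control the dependence on the threshold, fix $t$ and let $\Gamma<\infty$ be the supremum of $(t/a^2)^d\,\mathbb P(M_t\le a)$ over $a\ge\sqrt{r_{K+1}}$. By independence,

$$\mathbb P(M_t^r\le a)\le2\,\mathbb P(M_t\le a+C_0\sqrt r).$$

Take $r=a^2$ and split the event $M_t\le a$ according to whether $\|h_r\|\le K\sqrt r$. This gives

$$\Gamma\le C_{K+1}+2\Gamma\sup_{r\ge1}\mathbb E\Big[\big(1+C_0+\|h_r\|/\sqrt r\big)^{2d};\ \|h_r\|>K\sqrt r\Big].$$

By (6) the last term is at most $\Gamma/2$ for large $K$. Thus $\Gamma$ is bounded uniformly in $t$. Using monotonicity for small thresholds, we get

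$$\mathbb P(M_t^r\le a)\le C(a+\sqrt r)^{2d}\,t^{-d}\qquad(a\ge0,\ r\ge1,\ t>0).\tag{12}$$

In the other direction, $Y_t\in B_r$ implies $M_t^r\le2\|h_r\|$. By (6) and (12), the part of this event with $2\|h_r\|>K_0\sqrt r$ has at most half the probability guaranteed by (9), if $K_0$ is large. Hence

$$\mathbb P(M_t^r\le K_0\sqrt r)\ge c(r/t)^d\qquad(1\le r\le t).\tag{13}$$

*Loss of memory.* Fix $s$ and $n$, and put $\sigma=1+s$. We compare the events

$$E_t^1=\{M_t-M_s\le n\},\qquad E_t^2=\{Y_t\in B_1\}.$$

Each has the form $\{h\le b\text{ on }B_t\}$. For the first, $b=M_s+n$. For the second, $b(x)=M_1-1$ if $x$ follows $Y_1$ lexicographically, and $b(x)=M_1$ otherwise. In both cases $b$ is determined by the hyperplanes with $|p|\le\sigma$, and $\|b\|$ has all moments.

Choose a label $\iota\in\{1,2\}$ by an independent fair coin, and write $E_t=E_t^\iota$. Take two large times $t,t'$ and scales $r=2^j\sigma\le\min(t,t')$. Let $\xi$ denote the label together with the hyperplanes having $|p|\le r$. Define

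$$w_r=t^d\,\mathbb P(E_t\,|\,\xi),\quad w_r'=t'^d\,\mathbb P(E_{t'}\,|\,\xi),\quad U_r=w_r+w_r',\quad\beta_r=w_r/U_r .$$

Let $\nu=(t^d\mathbf 1_{E_t}+t'^d\mathbf 1_{E_{t'}})\,\mathbb P$. Its marginal on $\xi$ has density $U_r$, and $\beta_r$ is a $\nu$-martingale with values in $[0,1]$.

Put $f_r=h_r-b$ and $V_r=1+\|f_r\|/\sqrt r$. By (12),

$$U_r\le Cr^dV_r^{2d}\,\mathbf 1_{E_r}.\tag{14}$$

At scale $\sigma$ this shows that $\nu$ has bounded mass and that $\mathbb P(E_t)\le Ct^{-d}$.

The sum $\zeta$ over the shell $r'<|p|\le2r'$ is independent of $E_{r'}$, which contains $E_r$ when $r'\le r$. So (6) gives $\mathbb E[\|\zeta\|^{2d+1};E_r]\le C\sqrt{r'}$. Summing over dyadic shells by Minkowski's inequality yields $r^d\,\mathbb E[V_r^{2d+1};E_r]\le C$. With (14), this means $\int V_r\,d\nu\le C$.

Call $\xi$ *good* if $V_r\le L$ and $U_r\ge r^d/L$. By the last bound and $\mathbb P(E_r)\le Cr^{-d}$, the remaining configurations have $\nu$-mass at most $C/L$.

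We claim the following. Given $L$ and $\epsilon$, there are $c_*>0$ and $r_0$ such that, whenever $r_0\le r\le\min(t,t')/2$ and $\xi,\tilde\xi$ are good, a common random shell $\zeta$ in $r<|p|\le2r$ satisfies

$$U_{2r}(\xi,\zeta),\,U_{2r}(\tilde\xi,\zeta)\ge c_*r^d,\qquad|\beta_{2r}(\xi,\zeta)-\beta_{2r}(\tilde\xi,\zeta)|\le\epsilon\tag{15}$$

with probability at least $c_*$. Here $\zeta$ denotes both the shell and its contribution to the height.

To prove this, note that $U_r(\xi)$ is the average of $U_{2r}(\xi,\zeta)$ over $\zeta$. By (14), (6) and Cauchy–Schwarz, $(\xi,\zeta)\in E_{2r}$ with probability at least some $c_L>0$. By the Harris inequality, this happens for both $\xi$ and $\tilde\xi$ with probability at least $c_L^2$. At the cost of a factor $1/2$ we may also require $\|\zeta\|\le C_L\sqrt r$.

Now add $J$ batches at scale $2r$, each strong enough to lower the height by $2L\sqrt r$ outside $B_{2r}$. Let $\zeta_j$ be the shell after $j$ batches. For large $r$, all batches satisfy (10) with probability at least $1/2$. Adding them preserves $E_{2r}$. Set

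$$Q_j=t^d\,\mathbb P\big(\zeta_j+L\sqrt r+h^{2r}\le0\text{ on }B_t\setminus B_{2r}\,\big|\,\zeta_j\big),$$

and define $Q_j'$ likewise with $t'$. Since $\|f_r\|\le L\sqrt r$ for both configurations, $w_{2r}(\xi,\zeta_j)$ and $w_{2r}(\tilde\xi,\zeta_j)$ both lie in $[Q_j,Q_{j+1}]$. The same holds with primes.

By (13), $Q_j,Q_j'\ge cr^d$ for $j\ge j_0(L)$. By (12), $Q_J,Q_J'\le C_LJ^{2d}r^d$. Therefore

$$\prod_{j=j_0}^{J-1}\frac{Q_{j+1}Q'_{j+1}}{Q_jQ_j'}\le C_LJ^{4d}.$$

For $J=J(L,\epsilon)$ large, some factor is at most $1+\epsilon$. Both of its ratios are then in $[1,1+\epsilon]$, so $\zeta_j$ satisfies (15). Some fixed $j\le J$ therefore works with probability at least $c_L^2/(4J)$. By (11), the original shell satisfies (15) with probability bounded below, and the claim follows.

*Passage to the limit.* Let $\delta(\xi)$ be the conditional $\nu$-probability, given $\xi$, that $|\beta_{2r}-\beta_r|>\epsilon$. Suppose that $\xi,\tilde\xi$ are good and $|\beta_r(\xi)-\beta_r(\tilde\xi)|>3\epsilon$. Whenever (15) holds, one of the two increments exceeds $\epsilon$. Since $U_r\le C_Lr^d$ on good configurations, we get $\delta(\xi)+\delta(\tilde\xi)\ge c(L,\epsilon)$. Consequently

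$$\iint|\beta_r(\xi)-\beta_r(\tilde\xi)|\,d\nu\,d\nu\le C\epsilon+\frac CL+C(L,\epsilon)\int(\beta_{2r}-\beta_r)^2d\nu .$$

By orthogonality of martingale increments, the last integrals have a bounded sum over dyadic $r$. The number of available scales diverges with $\min(t,t')$, so the smallest of these integrals tends to zero.

Put $\mu_\iota=\tfrac12t^d\,\mathbb P(E^\iota_t)$ and $\mu'_\iota=\tfrac12t'^d\,\mathbb P(E^\iota_{t'})$. The integral of $\beta_r(\xi)-\beta_r(\tilde\xi)$ over pairs with labels 1 and 2 equals $\mu_1\mu_2'-\mu_1'\mu_2$, whatever $r$ is. Since $L$ and $\epsilon$ are arbitrary,

$$\mu_1\mu_2'-\mu_1'\mu_2\to0\qquad(t,t'\to\infty).\tag{16}$$

By (7) and (8), $\mu_2$ and $\mu_2'$ tend to $\kappa|B_1|/2>0$. Hence $t^d\,\mathbb P(D\le n)$ is Cauchy, and the limit in (3) exists.

For positivity, take $r=4\sigma$ and a unit vector $e$. With positive probability the hyperplanes with $|p|\le r$ are as follows. Exactly $n$ are upward, each with $r/4<p<r/3$ and $u\cdot e>2/3$. The downward ones have $|p|>r/2$ and make $h_r\le-K_0\sqrt r$ outside $B_r$. Then $M_s=0$ and $M_r=h(re/2)=n$. By (13), $\mathbb P(D=n)\ge ct^{-d}$, which completes the proof of (3).

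For Lévy's field, Molchan [13] found the persistence exponent $d$ at the level of logarithmic asymptotics. Sharp asymptotics for one-parameter fractional Brownian motion were obtained recently [14,15], using Gaussian structure that is absent here.

## III. THE AUTOCORRELATION FUNCTION

With $\omega=e^{2\pi i/q}$,

$$A_\alpha(t,s)=\frac1q\sum_{k=1}^{q-1}\omega^{-k\alpha}\,\mathbb E\,\omega^{kD}.\tag{17}$$

We cannot simply insert (3), because almost all the probability sits at $D\sim\sqrt t$. We must show that large values of $D$ cancel. We do so by extracting binomial components, a standard device in local limit theorems and in estimates of Littlewood–Offord type.

*Near ties are rare.* Fix a large $R$. Call the hyperplanes with $|p|\le R$ inner and the others outer. Identify $x$ with the point $e=(x,R)/|(x,R)|$ of the closed upper hemisphere $\mathbb X$ in $\mathbb R^{d+1}$, and $(u,p)$ with $v=(u,-p/R)$. Then $x\cdot u\ge p$ means $v\cdot e\ge0$. The inner hyperplanes have intensity $\gamma R$ on the fixed cylinder $S^{d-1}\times[-1,1]$.

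Call a $k$-tuple in $\mathbb X$ admissible if its points are distinct and, when $k>2$, no two are antipodal. Let $\mathcal K$ be a fixed compact set of admissible tuples. For every compact $S\subset\mathbb R^d$ and every $\ell\ge1$,

$$\mathbb P\big(\text{some tuple of }\mathcal K\text{ lies in }\{x\in S:h(x)\ge\max_Sh-\ell\}\,\big|\,\text{outer}\big)\le C\big(\ell/\sqrt R\big)^{k-1}.\tag{18}$$

By compactness, it suffices to treat small neighborhoods $O_1,\dots,O_k$ of one tuple $e_1,\dots,e_k$. Suppose first that no two points are antipodal. The open cone over the interior of the cylinder meets $e_j^\perp$, as one sees by taking $p=0$ and using $d\ge2$. Each $e_i^\perp\cap e_j^\perp$ is a proper subspace of $e_j^\perp$. So some interior vector $v_j$ is orthogonal to $e_j$ and to no other $e_i$.

Perturbing $v_j$ gives disjoint sets $\mathcal H_j^\pm$ of equal positive measure, on which $v\cdot e$ has constant sign for $e\in O_i$. The signs for $\mathcal H_j^+$ and $\mathcal H_j^-$ differ only when $i=j$. Condition on all other hyperplanes and on the number in each $\mathcal H_j^+\cup\mathcal H_j^-$. These numbers are independent Poisson variables with means of order $R$. Up to a common constant, the maxima of $h$ over the sets $S\cap O_j$ are now fixed numbers plus independent symmetric binomial variables. A binomial with $N$ trials gives mass $O(\ell/\sqrt{N+1})$ to an interval of length $2\ell$, and (18) follows.

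For $k=2$, any two distinct points are strictly separated by some inner hyperplane. We take $\mathcal H^+$ near it and $\mathcal H^-=-\mathcal H^+$, and argue in the same way. This covers antipodal pairs. It also covers $d=1$ when $S\subset B_R$.

*Distinct summits decorrelate the colors.* Let $\varphi(y,y')$ be the probability that a uniformly chosen inner hyperplane separates $y$ from $y'$. It is continuous on $\mathbb X^2$ and positive off the diagonal.

Let $y,y'$ be the summits of two compact sets, and put $Z=h(y)-h(y')$. Let $G$ be a set of pairs on which $\varphi\ge\eta>0$. Fix a bounded Lipschitz function $\psi$ and $z\ne1$ with $|z|=1$. Then

$$\mathbb E\big[z^Z\psi(Z/X);\ (y,y')\in G\,\big|\,\text{outer}\big]\to0\qquad(R\to\infty),\tag{19}$$

uniformly in the two sets, in $G$, in $X\ge\sqrt R$ and in the outer hyperplanes.

To see this, add one uniformly chosen inner hyperplane. This changes the law by $O(R^{-1/2})$ in total variation. By (18) with $k=2$, the points of each set lying within height 1 of its maximum form a set whose diameter in $\mathbb X$ tends to zero in probability. With probability tending to one, the new hyperplane splits neither of these two sets, and the summits stay in place.

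Then $Z$ changes by $+1$ or $-1$, each with probability $\varphi/2$ up to a vanishing error. So the addition multiplies $z^Z$, on average, by $1-(1-\operatorname{Re}z)\varphi$. Comparing the means of $z^Z\psi(Z/X)\mathbf 1_G/\varphi$ before and after the addition gives (19).

*Large values of $D$ cancel.* Let $\chi$ be smooth and supported in $[1/2,2]$. Put $X=\Lambda\sqrt\sigma$, where again $\sigma=1+s$. We claim that for all large $\Lambda$,

$$\big|\mathbb E\,z^D\chi(D/X)\big|\le C\Lambda^{-2d-1}X^{2d}t^{-d}=\frac C\Lambda\Big(\frac\sigma t\Big)^d.\tag{20}$$

The bound is uniform in $t>s\ge0$, and in $|z|\le1$ with $|z-1|$ bounded below.

Take $R=\Lambda\sigma$ and $\ell=R^{1/4}$, so that $X=\sqrt{\Lambda R}$. The inequality $D\le3X$ implies $M_t^R\le3X+2\|h_R\|$. By (6), (12) and Cauchy–Schwarz, any event $E$ determined by the inner hyperplanes satisfies

$$\mathbb P(E,\ D\le3X)\le C\,\mathbb P(E)^{1/2}X^{2d}t^{-d}.\tag{21}$$

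Put $k=8d+5$ and $m=kd$. Choose unit vectors $u_1,\dots,u_m$, any $d$ of which are linearly independent. Choose $\delta\in(0,1)$ so small that the caps $|u-u_i|\le\delta$ are disjoint, and that every unit vector $e$ satisfies $|e\cdot u_i|\le4\delta$ for at most $d-1$ indices $i$.

A *switch of type $i$* is a hyperplane with $u$ in the $i$th cap and $s<|p|\le s+\ell$. Let $N_i$ be their number and $N=\sum_iN_i$. Given everything else, the signs of $p$ for the switches are independent and fair. Let $h^0$ be the height obtained by making all these signs positive, and let $N^-$ be the number of negative ones. Then

$$h(x)+N^-=h^0(x)+\sum_{\text{negative switches}}\mathbf 1\{-|p|\le x\cdot u<|p|\}.\tag{22}$$

Each slab in (22) contains $B_s$. For large $\Lambda$ we have $s+\ell\le\delta R$. So outside $B_R$, a slab of type $i$ lies in the wedge $|\hat x\cdot u_i|\le2\delta$, where $\hat x=x/|x|$.

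The set $\mathcal N=\{x\in B_t:h^0(x)\ge\max_{B_t}h^0-N\}$ does not depend on the signs. By (22), it contains every maximizer of $h$ on $B_t$, and $h\ge M_t-2N$ on it. We discard, in turn, three events that do not depend on the signs.

(i) Some $N_i$ is not within a factor 2 of its mean, which is of order $\ell$. This has probability at most $Ce^{-c\ell}$, and $\ell\ge\Lambda^{1/4}$. By (21) its contribution obeys (20).

(ii) The set $\mathcal N$ meets $B_R$. Then $D\le M_t\le\|h_R\|+2N$, so $\chi(D/X)\ne0$ forces $\|h_R\|\ge X/4$. By (6), the probability of this is smaller than any power of $1/\Lambda$, and (21) applies again.

(iii) The set $\mathcal N$ meets all $m$ wedges. Pick $x_i\in\mathcal N$ in the $i$th wedge. If $|\hat x_i\pm\hat x_j|\le2\delta$, then $|\hat x_i\cdot u_j|\le4\delta$. For each $i$ this happens for at most $d-1$ indices $j$. We can thus select $k$ of the points with $|\hat x_i\pm\hat x_j|>2\delta$ for all pairs. They lie outside $B_R$, so they belong to a fixed compact set of admissible tuples.

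By (18), event (iii) has conditional probability at most $CR^{-(k-1)/4}\le C\Lambda^{-2d-1}$ given the outer hyperplanes. The case $\|h_R\|>X$ is negligible, as in (ii). Otherwise $D\le2X$ requires $M_t^R\le4X$. That is an outer event of probability at most $CX^{2d}t^{-d}$, so this contribution also obeys (20).

In the remaining case, $\mathcal N$ misses $B_R$ and some wedge. Let $i$ be the first such index, and condition on everything except the signs of type $i$. By (22), these signs do not affect the maximum of $h+N^-$ on $B_t$, while each negative sign raises its maximum on $B_s$ by one. Hence $D=a+T$, where $a\ge0$ is fixed and $T$ is a symmetric binomial with $N_i\asymp\ell$ trials.

Expand $\chi((a+T)/X)$ about $a/X$ to order $j$. The remainder is $O((\ell/X)^j)=O(\Lambda^{-j/2})$. The polynomial terms involve

$$\mathbb E\,z^TT^{l}=(z\partial_z)^l\Big(\frac{1+z}2\Big)^{N_i},$$

which is $O(\ell^{\,l}e^{-c\ell})$. The conditional mean of $z^D\chi(D/X)$ is therefore $O(\Lambda^{-2d-1})$. It vanishes unless $a\le2X$, in which case $D\le3X$. One more use of (21) proves (20).

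*The amplitudes.* Let $\psi$ be smooth, equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. Apply (20) with $\chi(y)=\psi(y)-\psi(2y)$ at the levels $2X,4X,\dots$ and sum. This gives

$$\big|\mathbb E\,z^D-\mathbb E\,z^D\psi(D/X)\big|\le\frac C\Lambda\Big(\frac\sigma t\Big)^d.\tag{23}$$

The second expectation involves finitely many $P_n$, to which (3) applies. Letting $t\to\infty$ and then $\Lambda\to\infty$, we find

$$t^d\,\mathbb E\,z^D\to F_s(z)\qquad(|z|\le1,\ z\ne1).\tag{24}$$

The convergence is uniform away from $z=1$. So $F_s$ is the continuous extension of $\sum_nc_n(s)z^n$ from the open disk. With (17) this proves (4), with

$$a_\alpha(s)=\frac1q\sum_{k=1}^{q-1}\omega^{-k\alpha}F_s(\omega^k).$$

As a check, the one-dimensional solution [1] has $c_n(0)=2(2n+1)/\pi$, so that $F_0(z)=2(1+z)/[\pi(1-z)^2]$. For $q=3$ our formula then returns the amplitudes $-2/(9\pi)$, $4/(9\pi)$, $-2/(9\pi)$ found there.

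It remains to prove (5). Fix $z\neq1$ on the unit circle, and let $s\to\infty$ with $t/s\to\infty$. Split $\mathbb E\,z^D\psi(D/X)$ according to the position of $Y_t$.

* If $Y_t\in B_s$, then $D=0$. By (7) and (8) this contributes $(\kappa+o(1))|B_s|t^{-d}$.
* The annulus $s<|Y_t|<(1+\eta)s$ contributes at most $C\eta(s/t)^d$, by (7).
* If $|Y_t|\ge(1+\eta)s$, take $R=s$. Then $\varphi(Y_t,Y_s)$ is bounded below, so (19) applies. The outer configurations with $M_t^s\le2X+2K\sqrt s$ have probability $O((s/t)^d)$ by (12), and so contribute $o((s/t)^d)$. For the others, $\psi(D/X)\ne0$ forces $\|h_s\|>K\sqrt s$ and $M_t^s\le2X+2\|h_s\|$. By (6) and (12), they contribute at most $C_\Lambda K^{-1}(s/t)^d$.

Now let $K\to\infty$, $\eta\to0$ and, using (23), $\Lambda\to\infty$. We obtain $\mathbb E\,z^D\simeq\kappa|B_s|t^{-d}$, and hence

$$A_0(t,s)\simeq\Big(1-\frac1q\Big)\kappa|B_1|\Big(\frac st\Big)^d\qquad(s\to\infty,\ t/s\to\infty).\tag{25}$$

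Sending $t\to\infty$ first gives (5). In particular $a_0(s)>0$ for every sufficiently large $s$.

At any fixed $s$, including $s=0$, some $a_\alpha(s)$ is nonzero for all sufficiently large $q$. Indeed, $F_s$ is analytic in the disk and $F_s(0)=c_0(s)>0$. By Schwarz reflection it cannot vanish on a whole arc of the circle. By continuity it is therefore nonzero on some open arc, and that arc contains a $q$th root of unity once $q$ is large.

The autocorrelation exponent is defined by $A_0\sim\mathcal L(t)^{-\lambda}$, where $\mathcal L$ is the coarsening length. Fisher and Huse [16] proposed the bounds $d/2\le\lambda\le d$. We show next that $\mathcal L(t)\sim t$, so the model attains the upper bound in every dimension.

## IV. THE SPATIAL STRUCTURE

In this section $d\ge1$. We first check that the model coarsens. If $Y_{t+|x|}\in B_{t-|x|}$, then $h(x,t)=h(0,t)$. Since $|Y|<1$ almost surely, this has probability tending to one whenever $|x|=o(t)$.

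Let $\mathcal C(x,t|0,s)$ be the probability that the colors at $(x,t)$ and $(0,s)$ agree. For $t,s>0$, let $\Phi(x,t,s)$ be the probability that $W$ has the same maximizer on $B_t(x)$ and on $B_s$. Then

$$\lim_{T\to\infty}\mathcal C(Tx,Tt\,|\,0,Ts)=\frac1q+\Big(1-\frac1q\Big)\Phi(x,t,s).\tag{26}$$

To prove this, let $y,y'$ be the summits of the two enlarged balls. The pair $(y,y')/T$ converges in law to the pair of maximizers of $W$, and we may realize this convergence almost surely.

If the maximizers coincide, they are interior to both balls. For large $T$ both summits then lie in both balls, so $y=y'$. If the maximizers differ, $|y-y'|$ is of order $T$.

Apply (19) with $R=T(|x|+t+s)$, $\psi=1$ and $G=\{|y-y'|\ge\eta T\}$. This is allowed also for $d=1$, since both balls lie in $B_R$, where $\varphi=|y-y'|/(2\gamma R)$. Letting $\eta\to0$ gives $\mathbb E\,z^{h(y)-h(y')}\to\Phi$ for $|z|=1$, $z\ne1$. Averaging over the $q$th roots of unity yields (26).

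In particular, $\Phi(0,t,s)=\mathbb P(|Y|\le s/t)$ for $s\le t$, in agreement with (8) and (25). At equal times, $\Phi$ tends to 1 as $|x|/t\to0$ and vanishes for $|x|\ge2t$. The coarsening length is thus proportional to $t$.

In one dimension $\Phi$ is explicit. Suppose that $[x-t,x+t]$ and $[-s,s]$ overlap, with union $[a,b]$ and intersection $[a',b']$. The maximizers coincide exactly when the maximizer on the union lies in the intersection. Lévy's arcsine law gives

$$\Phi=\frac1\pi\left[\arcsin\frac{2b'-a-b}{b-a}-\arcsin\frac{2a'-a-b}{b-a}\right].\tag{27}$$

For the three-color model of Ref. [1], the scaling forms of the equal-time and two-time functions are therefore

$$\mathcal C(x,t|0,t)\to\frac13+\frac4{3\pi}\arcsin\frac{2t-|x|}{2t+|x|},\qquad\mathcal C(0,t|0,s)\to\frac13+\frac4{3\pi}\arcsin\frac st,\tag{28}$$

for $|x|\le2t$ and $s\le t$. At $x=0$, $\Phi$ is also the limiting probability of no color change between $s$ and $t$, which is governed by the age distribution computed in Ref. [17].

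The equal-time function has a square-root cusp at the origin in place of the linear Porod behavior. It is also monotone, so the oscillations reported in Ref. [1] do not survive in the scaling limit.

## V. SUMMARY AND OUTLOOK

The three-phase ballistic model has an isotropic extension that coarsens in every dimension, with length scale proportional to $t$. Every first-passage probability is asymptotic to a positive multiple of $t^{-d}$. The connected autocorrelation function equals $(a_0(s)+o(1))t^{-d}$ for every waiting time $s$. Its amplitude is positive for large $s$, so $\lambda=d$. The general two-point function has the scaling form (26), which reduces to arcsines on the line.

Two questions remain for $d\ge2$. First, we have no closed forms for $\kappa$ or $c_n(s)$. Second, we have shown that the amplitudes do not all vanish only when the waiting time or the number of colors is large. For three colors and $s=0$ we have proved that the limit (4) exists, but we have not excluded an accidental zero of $F_0(e^{2\pi i/3})$. Such a zero would make the decay from that particular initial time faster than $t^{-d}$.

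## References

[1] L. Frachebourg and P. L. Krapivsky, *Deterministic soluble model of coarsening*, arXiv:cond-mat/9607167.

[2] Y. Elskens and H. L. Frisch, Phys. Rev. A **31**, 3812 (1985).

[3] J. Krug and H. Spohn, Phys. Rev. A **38**, 4271 (1988).

[4] V. Belitsky and P. A. Ferrari, J. Stat. Phys. **80**, 517 (1995).

[5] R. Fisch, Ann. Probab. **20**, 1528 (1992).

[6] H. Lyu and D. Sivakoff, arXiv:1706.08117.

[7] J. Gravner, H. Lyu and D. Sivakoff, arXiv:1610.07320.

[8] A. W. van der Vaart and J. A. Wellner, *Weak Convergence and Empirical Processes* (Springer, 1996), Secs. 2.5, 2.6, 2.14 and 3.5.

[9] N. N. Chentsov, Theory Probab. Appl. **2**, 265 (1957).

[10] J. Kim and D. Pollard, Ann. Statist. **18**, 191 (1990), Lemma 2.6.

[11] G. Molchan, *Survival exponents for fractional Brownian motion with multivariate time*, arXiv:1609.05699.

[12] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Theorem 20.4.

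[13] G. M. Molchan, Commun. Math. Phys. **205**, 97 (1999).

[14] C. Mönch, arXiv:2607.21374.

[15] E. Hashorva and S. Novikov, arXiv:2612.33510.

[16] D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 373 (1988).

[17] L. Frachebourg, P. L. Krapivsky and S. Redner, arXiv:cond-mat/9609192.
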